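\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\zt}{\tilde z}
\newcommand{\wt}{\tilde w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Completeness of the Atiyah-Ward Ansatz for\\[2mm]
Noncommutative Anti-Self-Dual Yang-Mills Equations}
\vskip 0.5cm
{\bf Abstract}
\end{center}
{\small
We extend the quasideterminant solutions of Gilson, Hamanaka and Nimmo from $GL(2)$ to $GL(N)$ and determine their closure. For formal solutions over any complex algebra, and for holomorphic solutions over any complex Banach algebra, a normalized solution $J$ of Yang's equation is a limit of these quasideterminants if and only if $\Tr(J^{-1}dJ)=0$. For a formal Moyal deformation whose tensor is not anti-self-dual, the only condition is that the classical limit of $J$ has determinant one, and the level needed grows linearly with the order of approximation. In the commutative limit we find this level exactly.
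}

\section{Introduction}

Much of the structure of the anti-self-dual Yang-Mills (ASDYM) equation survives in noncommutative (NC) settings. On Moyal spaces, for instance, it has an ADHM construction \cite{NeSc} and a twistor description \cite{Ta}. Gilson, Hamanaka and Nimmo \cite{GHN1} showed that the B\"acklund transformation of Corrigan, Fairlie, Yates and Goddard \cite{CFYG} also survives, for $G=GL(2)$. Starting from a solution of the wave equation it produces a sequence of Toeplitz quasideterminants, which were derived in \cite{GHN2} from an NC form of the Atiyah-Ward ansatz \cite{AtWa}. Later work has concentrated on Darboux, Grammian and Sato-type constructions \cite{GHHN,Li1,Li2,LiZh}. As far as we know, it has not been determined which solutions the NC ansatz can approach.

In the commutative theory, Ivancovich, Mason and Newman \cite{IMN} proved that Ward's triangular ans\"atze \cite{Ward} are dense, by truncating the patching matrix and making it triangular. We claim no novelty for qualitative density in that case. There the diagonal entries cause no difficulty, because their logarithms can be split additively. Over an NC algebra each diagonal entry poses a Riemann-Hilbert problem as hard as the original one, and no determinant is available to control it.

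In this paper we overcome this difficulty and obtain the following results.
\begin{itemize}
\item For every $N$, a lattice of quasideterminant solutions built from $N-1$ solutions of the wave equation and linked by B\"acklund transformations (Theorem \ref{t1}). For $N=2$ these are the solutions of \cite{GHN1}.
\item Over any complex differential algebra, every solution whose patching matrix is a product of elementary matrices is \emph{exactly} one of these (Theorem \ref{t2}).
\item The closure of these solutions is cut out by a single trace condition (Theorem \ref{t3}). This is new already for the $GL(2)$ solutions of \cite{GHN1}.
\item Level $n$ reproduces all terms of degree less than $n$ in the commutative case, which is optimal, and all terms of degree at most $(n-5)/4$ in the Moyal case (Theorem \ref{t4}).
\end{itemize}

Several ingredients are known. Commutative B\"acklund transformations for $GL(N)$ were studied in \cite{MCN,MaWo}, and ours is of the same type. Our linear equations form a Hermite-Pad\'e problem. Such problems were related to Schlesinger transformations in \cite{MaTs} and to quasideterminants in \cite{Do}. The trace condition is the infinitesimal form of the determinant of de la Harpe and Skandalis \cite{HaSk}.

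\section{Brief review of quasideterminants and patching matrices}

Let $\R$ be a unital associative $\C$-algebra with four commuting derivations $\partial_z,\partial_w,\partial_{\zt},\partial_{\wt}$, also written as subscripts. An element killed by $\partial_z\partial_{\zt}-\partial_w\partial_{\wt}$ is called \emph{harmonic}. We fix $N\ge2$, put $q=N-1$, and write $e_i$ and $E_{ij}$ for the standard column vectors and matrix units. For a Laurent series $X$ in a central variable $\zeta$, $[X]_0$ is the constant term and $[X]_+$ is the part with positive exponents.

\begin{itemize}
\item Quasideterminants \cite{GeRe}

We only need the block form
$\begin{vmatrix}A&B\\C&\fbox{$D$}\end{vmatrix}=D-CA^{-1}B$, with $A$ invertible. It is invertible exactly when the whole matrix is.

\item Twistor functions

Put $L_1=\partial_w+\zeta\partial_{\zt}$ and $L_2=\partial_z+\zeta\partial_{\wt}$, and let $\B\subset\R[\zeta,\zeta^{-1}]$ be the algebra of elements killed by both. A sum $\Delta=\sum\Delta_r\zeta^{-r}$ lies in $\B$ when
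\begin{equation}\label{chain}
\Delta_{r,z}=-\Delta_{r+1,\wt},\qquad \Delta_{r,w}=-\Delta_{r+1,\zt}.
\end{equation}
A sequence of two or more elements satisfying \eqref{chain} is a \emph{chain}. Its members are harmonic. When $\R$ contains the coordinates, $\B$ contains the polynomials in $\zeta^{\pm1}$, $\lambda=\zt-\zeta w$ and $\mu=\wt-\zeta z$. The $(k+1)^2$ polynomials
\begin{equation}\label{basis}
H^{ab}_r=[\zeta^{-r}\lambda^a\mu^b]_0,\qquad a+b=k,\quad 0\le r\le k,
\end{equation}
are nonzero, and are distinguished by their degrees in $(\zt,w)$ and in $(z,w)$. They are therefore a basis of the homogeneous harmonic polynomials of degree $k$.

\item Patching matrices \cite{MaWo,Ta}

We call $P\in GL_N(\B)$ a \emph{patching matrix} for $J$ if
\begin{equation}\label{patch}
P\phi=\tilde\phi,\quad \phi\in GL_N(\R[\zeta]),\quad \tilde\phi\in GL_N(\R[\zeta^{-1}]),\quad \phi(0)=1,\quad \tilde\phi(\infty)=J.
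\end{equation}
It is enough that $\phi^{\pm1}$ and $\tilde\phi^{\pm1}$ be power series in $\zeta$ and $\zeta^{-1}$ respectively. Indeed, $\phi=P^{-1}\tilde\phi$ and $\phi^{-1}=\tilde\phi^{-1}P$ then force all four to terminate.

\item Factorization near the identity

Let $Y$ be a formal series in the coordinates with no term of degree zero, or let $Y$ be small in the Wiener algebra of absolutely convergent Laurent series. Iterating $\phi=1-[Y\phi]_+$ solves $(1+Y)\phi=\tilde\phi$ with both factors close to $1$, hence invertible, and gives
\begin{equation}\label{series}
\tilde\phi(\infty)=1+[Y]_0-[Y[Y]_+]_0+(\text{terms of order at least three in }Y).
\end{equation}
\end{itemize}

\section{B\"acklund transformations and exact solutions for $G=GL(N)$}

\subsection{The NC Yang equation and its B\"acklund transformations}

For $J\in GL_N(\R)$ put $A_1=J^{-1}J_{\zt}$ and $A_2=J^{-1}J_{\wt}$. The NC ASDYM equation in Yang's form is
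\begin{equation}\label{yang}
\mathcal Y(J):=\partial_zA_1-\partial_wA_2=0,
\end{equation}
and $[L_1+\zeta A_1,L_2+\zeta A_2]=-\zeta\mathcal Y(J)$. For $1\le a\le q$, define a relation $\alpha_a$ between $J$ and $J'$ by
\begin{equation}\label{bt}
\partial_wG_1=\Pi A_1'-A_1\Pi,\qquad \partial_zG_1=\Pi A_2'-A_2\Pi,
\end{equation}
where $G_1=J^{-1}E_{a+1,a+1}J'$ and $\Pi=1-E_{NN}$. With $G=\Pi+\zeta G_1$, these equations say that $(L_i+\zeta A_i)G=G(L_i+\zeta A_i')$ as operators; the terms in $\zeta^2$ cancel identically. Hence $\mathcal Y(J)G=G\mathcal Y(J')$. If $J$ is a solution, then $\Pi\mathcal Y(J')=0$ and $e_{a+1}^TJ'\mathcal Y(J')=0$. So $J'$ is a solution provided that its entry $J'_{a+1,N}$ is invertible, and $\alpha_a$ is a B\"acklund transformation.

\subsection{Exact NC Atiyah-Ward ansatz solutions}

Let $\mathbf n=(n_1,\dots,n_q)$ be nonnegative integers with sum $m\ge1$. Take $q$ chains $\Delta^a_r$, $-m\le r\le n_a$. For a column $p$ of $q$ polynomials $p^a=\sum_{j=0}^{n_a}p^a_j\zeta^j$, put
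\[
\br p_i=\sum_{a,j}\Delta^a_{j-i}\,p^a_j .
\]
Let $\mathsf M$ be the square matrix of size $m+N$ which acts on the unknowns $p^a_j$ and one further unknown $p_*$ by
\[
\mathsf M(p,p_*)=\bigl(\br p_m+p_*,\ \br p_{m-1},\dots,\br p_1\ \big|\ \br p_0,\ -p^1_{n_1},\dots,-p^q_{n_q}\bigr).
\]
Box its last $N$ rows and the columns of $p^1_0,\dots,p^q_0,p_*$. The complementary block is the $m\times m$ matrix
\[
\mathsf T=(T^1|\cdots|T^q),\qquad T^a=(\Delta^a_{j-i})_{i=m,\dots,1;\ j=n_a,\dots,1},
\]
made of $q$ Toeplitz blocks. When $\mathsf T$ is invertible, we denote the resulting $N\times N$ quasideterminant by $J_{\mathbf n}$ and call it an \emph{Atiyah-Ward solution}. It has \emph{level} $n$ if $\mathbf n=(n,\dots,n)$. For $N=2$,
\[
J_{(m)}=\begin{vmatrix}
\Delta_0&\cdots&\Delta_{1-m}&\Delta_{-m}&1\\
\vdots&\ddots&\vdots&\vdots&\vdots\\
\Delta_{m-1}&\cdots&\Delta_0&\Delta_{-1}&0\\
\Delta_m&\cdots&\Delta_1&\fbox{$\Delta_0$}&\fbox{$0$}\\
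-1&\cdots&0&\fbox{$0$}&\fbox{$0$}
\end{vmatrix}.
\]
This is the solution $R'_m$ of \cite{GHN1}, with the signs of Appendix A there. The solution $R_{m+1}$ is its conjugate by a constant matrix.

\begin{theorem}\label{t1}
$J=J_{\mathbf n}$ is an invertible solution of \eqref{yang}, and $\tr(J^{-1}\partial J)\in[\R,\R]$ for each of the four derivations $\partial$. If $\mathbf n'$ is obtained by increasing $n_a$ by one and $J_{\mathbf n'}$ is defined from the same chains, then $J_{\mathbf n}$ and $J_{\mathbf n'}$ are related by $\alpha_a$.
\end{theorem}

Here $[\R,\R]$ is the linear span of the commutators. Thus the whole lattice is linked to the seed $J_{(1,0,\dots,0)}$, wherever the intermediate members are defined.

\begin{proof}
Order the columns of $\mathsf M$ as $p_*$, then the $p^a_j$ with $j<n_a$, then the $p^a_{n_a}$. Then $\mathsf M$ is block triangular. Since $\Delta^a_{j-i}$ depends only on $j-i$, the diagonal blocks are $1$, $\mathsf T$ and $-1_q$. Hence $\mathsf M$ and $J$ are invertible. The quantity $\ell(X)=\tr(X^{-1}\partial X)$ modulo $[\R,\R]$ is additive on products and on diagonal blocks of triangular matrices. So $\ell(\mathsf M)=\ell(\mathsf T)$, while the Schur decomposition gives $\ell(\mathsf M)=\ell(\mathsf T)+\ell(J)$. Therefore $\ell(J)=0$.

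By the definition of $J$, there are unique row vectors $p^a_j\in\R^{1\times N}$ with
\begin{equation}\label{pade}
p^a_0=e_a^T,\qquad \br p_i=-\delta_{im}e_N^T\ \ (1\le i\le m),\qquad \br p_0=e_1^TJ,\qquad p^a_{n_a}=-e_{a+1}^TJ .
\end{equation}
That is, $\mathsf M(p,e_N^T)=(0\,|\,J)$. Put $u=\zeta^{-1}L_1p$, so that $u^a_j=p^a_{j+1,w}+p^a_{j,\zt}$. By \eqref{chain},
\[
\br u_i=\partial_w\br p_{i+1}+\partial_{\zt}\br p_i\qquad(0\le i<m).
\]
Hence $\mathsf M(u,-\br u_m)=(0\,|\,J_{\zt})$, and so $(u,-\br u_m)=(p,e_N^T)A_1$. The same argument applies to $L_2$. In particular
\begin{equation}\label{lin}
L_ip=\zeta pA_i\qquad(i=1,2).
\end{equation}
The first $q$ rows of $A_1$ are $u^a_0=p^a_{1,w}$, and its last row is $-\br u_m$. From $\partial_{\zt}\br p_m=0$ and \eqref{chain} we get
\[
\br u_m=\partial_w\kappa-\sum_a\Delta^a_{-m,\zt}\,e_a^T,\qquad \kappa=\sum_{a,\,j\ge1}\Delta^a_{j-m-1}p^a_j .
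\]
Let $B$ have rows $p^1_1,\dots,p^q_1,-\kappa$, and let $D=\sum_a\Delta^a_{-m}E_{Na}$. Then $A_1=B_w+D_{\zt}$, and likewise $A_2=B_z+D_{\wt}$. Since $D$ is harmonic, \eqref{yang} follows.

Finally let $p'$ belong to $J'=J_{\mathbf n'}$. By \eqref{pade}, $\br{pG}_i=\br p_i\Pi+\br p_{i-1}G_1=0$ for $1\le i\le m$. The $b$-th rows of $pG$ and $p'$ have the same constant term $e_b^T$, and the same coefficient $-\delta_{ab}e_{a+1}^TJ'$ of $\zeta^{n_b+1}$. The coefficients of $pG-p'$ are thus annihilated by $\mathsf T$, so $p'=pG$. Substitution in \eqref{lin} gives $pW=0$, where $W=\partial_wG_1+A_1\Pi-\Pi A_1'$. The first two equations of \eqref{pade} now give $W=0$. The second equation of \eqref{bt} follows in the same way.
\end{proof}

\subsection{Solutions with an elementary patching matrix}

Let $E_N(\B)$ be the group generated by the matrices $1+fE_{ij}$ with $f\in\B$ and $i\ne j$.

\begin{theorem}\label{t2}
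Let $\R$ be arbitrary. If $J$ has a patching matrix in $E_N(\B)$, then for every sufficiently large $n$ it is an Atiyah-Ward solution of level $n$, with chains coming from elements of $\B$.
\end{theorem}

The proof is given in Appendix A. It uses two lemmas, which are also needed in Section 4. For $m=qn$ and a row $\Delta=(\Delta^1,\dots,\Delta^q)$ over $\B$, put
\[
P_n(\Delta)=\begin{bmatrix}\Delta&\zeta^m\\-\zeta^{-n}1_q&0\end{bmatrix}.
\]

\begin{lemma}\label{l1}
If $P_n(\Delta)$ is a patching matrix for $J$, then $\mathsf T$ is invertible and $J=J_{(n,\dots,n)}$.
\end{lemma}

\begin{proof}
Write $P=P_n(\Delta)=\tilde\phi\phi^{-1}$. On $\zeta\R[\zeta]^N$, multiplication by $\phi^{-1}$ is bijective, and $v\mapsto[\tilde\phi v]_+$ has the inverse $v\mapsto[\tilde\phi^{-1}v]_+$. Hence $v\mapsto[Pv]_+$ is bijective.

Write $v=(p,v_N)$ and consider $[Pv]_+=e_1\sum_{i=1}^mc_i\zeta^i$. The last $q$ rows say that $\deg p^a\le n$. The first row says that $\br p_i=c_i$ for $1\le i\le m$, and it determines $v_N$ from $p$. So $\mathsf T$ is a bijective endomorphism of the right module $\R^m$, and is therefore invertible. Comparing coefficients in $P\phi=\tilde\phi$ shows that the first $q$ rows of $\phi$ have degree at most $n$ and satisfy \eqref{pade}.
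\end{proof}

\begin{lemma}\label{l2}
Let $\pi_1,\dots,\pi_N\in\C[\zeta]$ be pairwise coprime, with $\pi_i(0)=1$ and $\deg\pi_i<n$. Let $\hat\pi_i$ be the monic polynomial of degree $n$ which is a monomial times $\pi_i$. Define a $q\times N$ matrix $Q$ and a column $v$ by
\[
e_a^TQ=\pi_ae_a^T-\hat\pi_{a+1}e_{a+1}^T,\qquad v_i=\pi_1\cdots\pi_{i-1}\hat\pi_{i+1}\cdots\hat\pi_N .
\]
There exist $h\in SL_N(\C[\zeta])$, $\tilde h\in SL_N(\C[\zeta^{-1}])$ and a row $\delta$ over $\C[\zeta^{\pm1}]$ such that the first $q$ rows of $h$ form $Q$ and
\[
h(0)=\tilde h(\infty)=1,\qquad hv=e_N,\qquad P_n(\delta)h=\tilde h .
\]
\end{lemma}

\begin{proof}
We have $Qv=0$, and $\det\binom Q\omega=\omega v$ for every row $\omega$. The vector $v$ never vanishes: $v(0)=e_N$, and at any other point at most one $\pi_i$ vanishes, in which case $v_i\ne0$. Also $\zeta^{-m}v$ is a polynomial in $\zeta^{-1}$ which equals $e_1$ at infinity. So there are rows $\omega$ over $\C[\zeta]$ and $\tilde\omega$ over $\C[\zeta^{-1}]$ with $\omega v=1$ and $\tilde\omega v=\zeta^m$. Adding constant combinations of the rows of $Q$ and of $\zeta^{-n}Q$ respectively, we arrange that $\omega(0)=e_N^T$ and $\tilde\omega(\infty)=e_1^T$. Take $h=\binom Q\omega$ and $\tilde h=\binom{\tilde\omega}{-\zeta^{-n}Q}$. Then $\tilde hh^{-1}$ has the form $P_n(\delta)$.
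\end{proof}

\section{Completeness of the NC Atiyah-Ward ansatz}

\subsection{Statement of the results}

We consider three settings, each with a trace $\Tr$ on matrices over $\R$.

\begin{itemize}
\item[(F)] $\R=\A[[z,w,\zt,\wt]]$, where $\A$ is any unital complex algebra. Here $\Tr$ is the matrix trace with coefficients reduced modulo $[\A,\A]$.
\item[(H)] $\R$ consists of the holomorphic functions on
\[
\Omega_\rho=\{|\zt|+|w|<\rho,\ |\wt|+|z|<\rho\},\qquad 0<\rho\le\infty,
\]
with values in a unital complex Banach algebra $\A$. Here $\Tr$ is the matrix trace modulo the closure of $[\A,\A]$.
\item[(M)] $\R=\C[[z,w,\zt,\wt,\hbar]]$ with the Moyal product, $[x^\alpha,x^\beta]=\hbar\theta^{\alpha\beta}$, where $\hbar$ has degree two. Here $\Tr$ is the matrix trace at $\hbar=0$. We have $[\lambda,\mu]=\hbar\vartheta(\zeta)$, where $\vartheta$ is a polynomial of degree at most two whose coefficients form the self-dual part of $\theta$ (cf.\ \cite{Ta}). We assume $\vartheta\ne0$.
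\end{itemize}

We normalize solutions to have constant term $1$. This is achieved by a constant left factor, which does not change $A_1$ or $A_2$. Call $J$ \emph{unimodular} if $\Tr(J^{-1}\partial J)=0$ for all four derivations. When $\A$ is a full matrix algebra this means $\det J=1$. In (M) it means $\det J|_{\hbar=0}=1$.

\begin{theorem}\label{t3}
In each of the settings {\rm(F)}, {\rm(H)} and {\rm(M)}, a normalized solution of \eqref{yang} is a limit of Atiyah-Ward solutions if and only if it is unimodular. The chains may be taken to be polynomial.
\end{theorem}

In (F) and (M), a limit means agreement to any prescribed degree. In (H) it means that, for each $\sigma<\rho$, the solution is a uniform limit on $\Omega_\sigma$ of Atiyah-Ward solutions whose matrices $\mathsf T$ are invertible throughout $\Omega_\sigma$.

\begin{theorem}\label{t4}
Let $J$ be a normalized unimodular solution.
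\begin{itemize}
\item[(a)] In {\rm(F)} with $\A=\C$, some Atiyah-Ward solution of level $n$ agrees with $J$ in all degrees less than $n$.
\item[(b)] In {\rm(M)}, if $K\ge1$ and $n\ge4K+5$, some Atiyah-Ward solution of level $n$ agrees with $J$ in all degrees up to $K$.
\item[(c)] In both cases, no Atiyah-Ward solution of level $n$ agrees with the unimodular solution $1+\wt^nE_{12}$ in all degrees up to $n$.
\end{itemize}
\end{theorem}

The necessity in Theorem \ref{t3} follows from Theorem \ref{t1}, since unimodularity passes to limits. Sufficiency in (M) follows from Theorem \ref{t4}(b). In the formal settings we use the following observation.

\begin{itemize}
\item[$(*)$] If two normalized unimodular solutions agree in degrees less than $k$, where $k\ge1$, then the degree $k$ part $X$ of their difference is harmonic and $\Tr X=0$.
\end{itemize}
Indeed, the two expressions $J^{-1}\partial J$ differ by $\partial X$ in degree $k-1$. So \eqref{yang} makes $X$ harmonic, and unimodularity gives $\partial\Tr X=0$. As $\Tr X$ is homogeneous of positive degree, it vanishes.

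\subsection{Formal solutions}

We prove sufficiency in (F). We construct polynomial matrices $P^{(k)}\in E_N(\B)$, equal to $1$ in degree zero, such that the matrices $J^{(k)}$ given by \eqref{series} agree with $J$ in degrees less than $k$. By Theorems \ref{t2} and \ref{t1}, each $J^{(k)}$ is a unimodular Atiyah-Ward solution.

Start from $P^{(1)}=1$. Given $P^{(k)}$, let $X$ be the degree $k$ part of $J-J^{(k)}$. By $(*)$ and \eqref{basis},
\[
X=[Y]_0,\qquad Y=\sum X_{abr}\,\zeta^{-r}\lambda^a\mu^b,\qquad \tr X_{abr}\in[\A,\A].
\]
Hence $Y$ is a finite sum of terms $yE_{ij}$ and $cyE_{ii}-ycE_{jj}$, where $i\ne j$, $c\in\A$, and $y\in\B$ is homogeneous of degree $k$. Modulo degrees greater than $k$,
\[
(1+cE_{ij})(1+yE_{ji})(1-cE_{ij})(1-yE_{ji})(1+cycE_{ij})\equiv1+cyE_{ii}-ycE_{jj}.
\]
So some polynomial $g\in E_N(\B)$ satisfies $g\equiv1+Y$. Put $P^{(k+1)}=P^{(k)}g$. By \eqref{series}, $J^{(k+1)}\equiv J^{(k)}+X$, which completes the induction.

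\subsection{Holomorphic solutions}

We prove sufficiency in (H). Fix $\sigma<\rho$.

We first construct a holomorphic patching matrix in the usual way \cite{MaWo}. By \eqref{yang}, the system $L_i\phi=\zeta\phi A_i$ is integrable on each plane on which $\lambda$ and $\mu$ are constant. These planes meet $\Omega_\rho$ in convex sets. The plane through a point of $\Omega_\rho$ meets $z=w=0$ inside $\Omega_\rho$ if $|\zeta|\le1$, and meets $\zt=\wt=0$ inside $\Omega_\rho$ if $|\zeta|\ge1$. Let $\phi$ and $\tilde\phi$ be the solutions with initial values $1$ and $J$ on these two sets, obtained by integrating along segments. They are invertible and holomorphic near the compact sets $\overline{\Omega}_\sigma\times\{|\zeta|\le1\}$ and $\overline{\Omega}_\sigma\times\{1\le|\zeta|\le\infty\}$. They satisfy $\phi(0)=1$ and $\tilde\phi(\infty)=J$.

The matrix $P=\tilde\phi\phi^{-1}$ is constant on the planes. It is therefore the function $P(\lambda,\mu,\zeta)$ obtained by evaluating $\tilde\phi$ at $(z,w,\zt,\wt)=(0,0,\lambda,\mu)$. It is holomorphic near $\{|\lambda|,|\mu|\le\sigma,\ |\zeta|=1\}$, and $P(0,0,\zeta)=1$.

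Along its segment, $\tilde\phi$ solves $\dot F=F(\zt A_1+\wt A_2)$, where $\zt,\wt$ are the coordinates of the end point. For any derivative $\partial$ with respect to the end point, unimodularity gives
\[
\frac{d}{dt}\Tr(F^{-1}\partial F)=\partial\Tr(F^{-1}\dot F)=0 .
\]
The initial value of $\Tr(F^{-1}\partial F)$ is also zero. Hence $\Tr(P^{-1}P_\lambda)=\Tr(P^{-1}P_\mu)=0$.

Next we approximate $P$. Let $\W$ be the Banach algebra of series $\sum c_{abr}\lambda^a\mu^b\zeta^r$ with norm $\sum\|c_{abr}\|\sigma^{a+b}$. Let $\mathcal G$ be the closure in $GL_N(\W)$ of the group generated by the elementary matrices with entries in $\A[\lambda,\mu,\zeta^{\pm1}]$. By the Lie product and commutator formulae,
\[
\mathfrak g=\{X:\ e^{tX}\in\mathcal G\text{ for all real }t\}
\]
is a closed real Lie algebra. It contains $fE_{ij}$ for all $f\in\W$ and $i\neq j$, and hence $[fE_{ij},gE_{ji}]=fgE_{ii}-gfE_{jj}$. It therefore contains every matrix whose trace lies in the closure of $[\W,\W]$.

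The matrices $P_t=P(t\lambda,t\mu,\zeta)$, $0\le t\le1$, form a $C^1$ path from $1$ to $P$ in $GL_N(\W)$. We have just shown that $X_t=P_t^{-1}\dot P_t$ lies in $\mathfrak g$. Consequently
\[
P=\lim_{l\to\infty}e^{X_{1/l}/l}\,e^{X_{2/l}/l}\cdots e^{X_1/l}\in\mathcal G .
\]

Choose a polynomial $P'\in E_N(\B)$ close to $P$ over $\W$. At each point of $\Omega_\sigma$, substituting for $\lambda$ and $\mu$ is a contractive homomorphism from $\W$ to the Wiener algebra. The Wiener norms of $\phi$ and $\tilde\phi^{-1}$ are bounded on $\Omega_\sigma$. So $\tilde\phi^{-1}P'\phi=1+Y$ with $Y$ uniformly small. The factorization near the identity gives $(1+Y)\phi_1=\tilde\phi_1$, with factors holomorphic on $\Omega_\sigma$. Thus $P'$ is a patching matrix for $J'=J\tilde\phi_1(\infty)$, which is uniformly close to $J$. By Theorem \ref{t2}, applied to the holomorphic functions on $\Omega_\sigma$, $J'$ is an Atiyah-Ward solution. The construction in Appendix A gives polynomial chains when $P'$ is polynomial.

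\subsection{The level of approximation and the Moyal case}

We now prove Theorem \ref{t4}. Apply Lemma \ref{l2} with all $\pi_i=1$. Let $\xi$ be a row of $q$ polynomials in $\B$ with no term of degree zero. Then $\tilde h^{-1}P_n(\delta+\xi)h=1+Y(\xi)$, where $Y(\xi)=\zeta^{-m}v\,\xi\,Q$. Explicitly,
\begin{equation}\label{Y}
Y(\xi)_{ij}=\zeta^{-(i-1)n}(\xi^j-\zeta^n\xi^{j-1}),\qquad \xi^0=\xi^N=0 .
\end{equation}
By Lemma \ref{l1}, the matrix $J[\xi]$ given by \eqref{series} is an Atiyah-Ward solution of level $n$. We adjust $\xi$ one degree at a time, using two kinds of correction.

\begin{itemize}
\item Traceless corrections

Let $X$ be harmonic and homogeneous of degree $k$, with $1\le k<n$ and $\tr X=0$. For $0\le i\le N$ and $1\le j\le q$ put
\[
y^j_i=\sum_{l=0}^{j-1}X_{i-l,j-l}\quad(i\ge j),\qquad y^j_i=-\sum_{l=1}^{N-j}X_{i+l,j+l}\quad(i<j),
\]
and put $y^0_i=y^N_i=0$. Then $X_{ij}=y^j_i-y^{j-1}_{i-1}$ for all $i,j$; the case $i=j=N$ uses $\tr X=0$. By \eqref{basis}, $y^j_i=[\hat y^j_i]_0$ for some $\hat y^j_i\in\B$ of degree $k$ whose exponents of $\zeta$ lie in $[-k,k]$. Put $\eta^j=\sum_i\zeta^{(i-1)n}\hat y^j_i$. Since $k<n$, \eqref{Y} gives $[Y(\eta)]_0=X$. So adding $\eta$ to $\xi$ changes $J[\xi]$ by $X$ and terms of higher degree.

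Starting from $\xi=0$ and using $(*)$, this proves (a).

\item Trace corrections in (M)

Put $t=K+2$ and start from $\xi=\zeta^t\lambda\,e_1^T$. In degree one a traceless correction suffices, because $\hbar$ does not occur. Suppose that $J[\xi]$ agrees with $J$ in degrees less than $k$, where $2\le k\le K$. By $(*)$, the trace of the error in degree $k$ is $\hbar$ times a harmonic polynomial of degree $k-2$. We remove it by adding to $\xi$ a linear combination of rows
\[
\eta=\zeta^{-t-r}y\,e_1^T,\qquad 0\le r\le K,
\]
where $y$ is an ordinary monomial of degree $k-1$ in $\lambda,\mu,\hbar$. A traceless correction then completes degree $k$.

To compute the effect of $\eta$, put $S=[-2K-2,-2]$ and $Z=Y(\eta)$. The exponents of $\zeta$ in $\eta$ lie in $S$, so those in $Z$ lie in $S+n\mathbb Z$. At every stage the degree one part of $Y(\xi)$ is $C+C'$, where $C=Y(\zeta^t\lambda e_1^T)$ and the exponents in $C'$ lie in $([-1,1]\cup S)+n\mathbb Z$. Since $n\ge4K+5$, none of the sets $S$, $S+[-1,1]$ and $S+S$ contains a multiple of $n$. Hence $[Z]_0=0$, and the quadratic terms of \eqref{series} which pair $Z$ with $C'$ or with $Z$ vanish. So $J[\xi]$ is unchanged in degrees less than $k$. In degree $k$ it changes by
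\[
-\bigl[\,C[Z]_++Z[C]_+\bigr]_0 ,
\]
which is linear in $\eta$.

Let $\Theta=Y(e_1^T)$. Only its first two columns are nonzero, and its upper left block is
$\left[\begin{smallmatrix}1&-\zeta^n\\ \zeta^{-n}&-1\end{smallmatrix}\right]$.
The exponents in $\zeta^t\lambda$ lie in $(0,n)$, and those in $\zeta^{-t-r}y$ lie in $(-n,0)$. Therefore
\[
[C]_+=\zeta^t\lambda\,(E_{11}-E_{22}-\zeta^nE_{12}),\qquad [Z]_+=-\zeta^{n-t-r}y\,E_{12}.
\]
It follows that $\tr(C[Z]_+)=-\zeta^{-r}\lambda\star y$ and $\tr(Z[C]_+)=\zeta^{-r}y\star\lambda$. The trace in degree $k$ thus changes by
\[
\bigl[\zeta^{-r}(\lambda\star y-y\star\lambda)\bigr]_0=\hbar\Bigl[\zeta^{-r}\vartheta(\zeta)\frac{\partial y}{\partial\mu}\Bigr]_0 .
\]
Let $\vartheta_\nu\zeta^\nu$ be the lowest term of $\vartheta$, so that $\nu\le2$. Choose $y$ with $\partial y/\partial\mu=\hbar^c\lambda^a\mu^b$, and take $r=\nu+r'$ with $0\le r'\le a+b$. Then $r\le K$. The change is $\hbar^{c+1}$ times $\vartheta_\nu H^{ab}_{r'}$ plus a combination of the $H^{ab}_{r''}$ with $r''<r'$. By \eqref{basis} these changes span all possible trace errors. This proves (b).
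\end{itemize}

For (c), suppose that a level $n$ solution $J$ agrees with $1+\wt^nE_{12}$ up to degree $n$. Then $A_2=n\wt^{n-1}E_{12}$ plus terms of higher degree. By \eqref{lin}, $p^1_{j+1,z}=-p^1_{j,\wt}+p^1_jA_2$, and $p_0^1=e_1^T$ is constant. Hence
\[
\partial_z^np^1_n=\sum_{j=0}^{n-1}(-\partial_{\wt})^{n-1-j}\partial_z^j(p^1_jA_2).
\]
Only $j=0$ contributes to the constant term, which is $(-1)^{n-1}n!\,e_2^T$. But $p^1_n=-e_2^TJ$ has no term of degree $n$. This contradiction proves (c).

\section{Conclusion and Discussion}

We have constructed NC Atiyah-Ward solutions for $GL(N)$ and shown that a trace is the only obstruction to approximating a given solution by them. The Moyal case differs notably from the commutative one. The commutator $[\lambda,\mu]$ allows the ansatz to generate the $GL(1)$ part of the field at every positive order in $\hbar$, although its patching matrix has no free $GL(1)$ factor.

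Some questions remain. We have not imposed reality conditions, and we have not treated a numerical value of $\hbar$ or a nonzero anti-self-dual $\theta$ in Theorem \ref{t3}. For a general algebra $\A$ we give no bound on the level. In the Moyal case the least level that suffices for all solutions up to degree $K$ lies between $K+1$ and $4K+5$, and its exact value is open. Finally, our approximants have invertible $\mathsf T$ at their own level, but the intermediate members of their B\"acklund lattice may be singular.

\appendix
\section{Proof of the normal form for elementary patching matrices}

We prove Theorem \ref{t2}. The first step is an instance of strong approximation for elementary groups: it moves the elementary factors to different points of the $\zeta$-sphere. The remaining steps use a line subbundle, as in \cite{AtWa}. We choose it to be independent of the coordinates and to be preserved to high order by every factor, which is what keeps the diagonal entries trivial.

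We work over $\R\otimes\C(\zeta)$. Multiplication by $\C(\zeta)$ preserves the common kernel of $L_1$ and $L_2$. A matrix is a \emph{unit at} $c$ if it and its inverse are regular at $\zeta=c$. A matrix which is a unit at every $c\ne\infty$ lies in $GL_N(\R[\zeta])$, and one which is a unit at every $c\ne0$ lies in $GL_N(\R[\zeta^{-1}])$.

Let $P=\prod_{s=1}^l(1+f_sE_{i_sj_s})$ satisfy \eqref{patch}, and let $d$ bound the pole orders of the $f_s$ at $0$. Fix distinct nonzero complex numbers $c_1,\dots,c_l$.

\medskip\noindent\emph{Step 1: separating the factors.}
For $s=1,\dots,l$ in turn, use Hermite interpolation to choose a scalar polynomial $\epsilon_s$ in $(\zeta-c_s)^{-1}$ with the following properties, where $y_s=\epsilon_sf_s$ and $d_s\ge0$ is the pole order of $y_s$ at $c_s$:
\begin{itemize}
\item $\epsilon_s=1+O(\zeta^{2ld+1})$ at $0$;
\item $y_s$ vanishes at $\infty$;
\item $y_s$ vanishes to order at least $2d_{s'}+1$ at $c_{s'}$, for each $s'<s$.
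\end{itemize}
Put $\gamma_s=1+y_sE_{i_sj_s}$, $\Gamma=\gamma_1\cdots\gamma_l$ and
\[
\chi=\Gamma^{-1}\tilde\phi=\Gamma^{-1}P\phi .
\]
At $0$ we have $\Gamma-P=O(\zeta^{ld+1})$, while $\Gamma^{-1}$ and $P^{-1}$ are $O(\zeta^{-ld})$. So $\Gamma^{-1}P$ and its inverse are $1+O(\zeta)$. Hence $\chi$ is a unit at every point other than the $c_s$, with $\chi(0)=1$ and $\chi(\infty)=J$.

Write $O_k$ for $O((\zeta-c_s)^k)$. At $c_s$,
\[
\gamma_s\chi=\bigl(\gamma_s\,\gamma_l^{-1}\cdots\gamma_{s+1}^{-1}\,\gamma_s^{-1}\bigr)\,\gamma_{s-1}^{-1}\cdots\gamma_1^{-1}\tilde\phi .
\]
The bracket and its inverse are $1+O_1$, since $\gamma_{s'}=1+O_{2d_s+1}$ for $s'>s$. The other factors are units at $c_s$. Thus $\gamma_s\chi$ is a unit at $c_s$.

\medskip\noindent\emph{Step 2: making all factors triangular in one frame.}
Apply Lemma \ref{l2} with
\[
\pi_i=\prod_{s:\ i_s=i}(1-\zeta/c_s)^{2d_s+1}
\]
and any $n>\max_i\deg\pi_i$. For a row $\xi$ of length $q$ put $U(\xi)=1+e_N(\xi,0)$. Then
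\[
U(\xi)U(\xi')=U(\xi+\xi'),\qquad P_n(\delta)U(\xi)=P_n(\delta+\zeta^m\xi).
\]
Fix $s$ and write $i=i_s$, $j=j_s$. Both the $i$-th column of $Q$ and $v_j$ are divisible by $\pi_i$. Since $h^{-1}e_N=v$, we obtain
\[
he_i=h_{Ni}\,e_N+O_{2d_s+1},\qquad e_j^Th^{-1}=(b,0)+O_{2d_s+1},
\]
where $b$ consists of the first $q$ entries of $e_j^Th^{-1}$. Put $\xi_s=y_sh_{Ni}b$. Then
\[
h\gamma_s^{\pm1}h^{-1}=U(\pm\xi_s)+O_{d_s+1},\qquad U(\pm\xi_s)=O_{-d_s}.
\]
So $U(\xi_s)h\gamma_s^{-1}h^{-1}$ and its inverse are $1+O_1$. By Step 1, $U(\xi_s)h\chi$ is a unit at $c_s$. Note that $\xi_s$ is killed by $L_1$ and $L_2$, and has poles only at $0$, $c_s$ and $\infty$.

\medskip\noindent\emph{Step 3: removing the auxiliary poles.}
Choose $\beta_s\in\C[\zeta]$ and $\tilde\beta_s\in\C[\zeta^{-1}]$, both equal to $1+O_{d_s}$ at $c_s$, and put
\[
\xi=\sum_s\beta_s\xi_s,\qquad \tilde\xi=\sum_s\tilde\beta_s\xi_s .
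\]
We also require the $\beta_s$ to vanish at $0$, and the $\tilde\beta_s$ at $\infty$, to so high an order that $\xi(0)=0$ and $P_n(\delta)U(\pm\tilde\xi)P_n(\delta)^{-1}=1+O(\zeta^{-1})$. Both $\xi-\xi_s$ and $\tilde\xi-\xi_s$ are regular at $c_s$. Define
\[
\Phi=U(\xi)h\chi,\qquad
\tilde\Phi=P_n(\delta)U(\tilde\xi)h\chi=\bigl(P_n(\delta)U(\tilde\xi)P_n(\delta)^{-1}\bigr)\tilde h\chi .
\]
By Steps 1 and 2, $\Phi$ is a unit at every $c\ne\infty$, with $\Phi(0)=1$. Likewise $\tilde\Phi$ is a unit at every $c\ne0$, with $\tilde\Phi(\infty)=J$. Moreover
\[
\tilde\Phi=P_n(\Delta)\Phi,\qquad \Delta=\delta+\zeta^m(\tilde\xi-\xi).
\]
The row $\Delta$ is killed by $L_1$ and $L_2$, and its poles at the $c_s$ cancel, so its entries lie in $\B$. They are linear combinations of $1,f_1,\dots,f_l$ over $\C(\zeta)$, so they are polynomial in the coordinates whenever the $f_s$ are. Thus $P_n(\Delta)$ is a patching matrix for $J$, and Lemma \ref{l1} completes the proof. \qed

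\end{document}
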